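# Ostwald ripening with coalescence: oscillatory instability and log-periodic coarsening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interface-controlled Ostwald ripening with binary coalescence is studied in two dimensions, using the kinetic equation of Conti, Meerson, Peleg and Sasorov. Coalescence has been expected to drive every initial size distribution to one self-similar form, fixed by the area fraction $\varepsilon$. We prove that this strong selection fails. For small $\varepsilon$ we construct the self-similar solution close to the Wagner distribution and derive the dispersion relation for its perturbations. The solution is linearly unstable, with at least of order $\ln(1/\varepsilon)$ growing oscillatory modes. Our main result concerns the full nonlinear equation. For a sequence of area fractions tending to zero, it has nonnegative, rapidly decaying solutions whose scaled form is periodic in $\ln t$. For these solutions the ratio of the critical radius to $t^{1/2}$ oscillates forever.

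## I. Introduction

Ostwald ripening is the late stage of phase ordering in which large droplets of a minority phase feed on small ones. The mean-field theories of Lifshitz and Slyozov [1] and Wagner [2] describe it by a self-similar size distribution. These theories, however, have a whole family of self-similar solutions. Which of them is reached, if any, depends on the largest droplets in the initial state [3,4]. A long-standing aim is to find a physical correction that removes this dependence, a property known as strong selection.

Coalescence is the oldest candidate [1]. Conti, Meerson, Peleg and Sasorov [5] argued that it is the leading correction in globally conserved, interface-controlled systems. They derived a kinetic equation for droplets that merge when growth brings them into contact. They computed its self-similar solution by numerical iteration and found good agreement with phase field simulations at area fraction $\varepsilon=0.25$. From the equation for this solution they concluded that coalescence provides strong selection.

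The closest rigorous work is by Herrmann, Niethammer and Velázquez [6]. For diffusion-controlled ripening with a model (additive) kernel, they constructed an isolated self-similar solution at small volume fraction. Neither Ref. [5] nor Ref. [6] analyzes stability.

Oscillations are known in related settings. Without coalescence they can be inherited from the fine structure of the initial tail [4]. They also occur when clusters are injected, removed or atomized [7–9], and in pure coagulation with kernels concentrated near the diagonal [10]. To our knowledge they have not been found for the equation of Ref. [5].

We show that in this equation coalescence itself sustains oscillations. At small $\varepsilon$, the droplets that make up the distribution at a given time descend from rare mergers that took place much earlier. The system therefore contains a feedback loop with a long delay in $\ln t$. We calculate the gain of this loop, prove that it exceeds unity at some frequencies, and construct exact log-periodic solutions.

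The paper is organized as follows. Section II states the equation and the results. Section III constructs the self-similar solution, and Section IV proves its instability. Section V constructs the log-periodic solutions, and Section VI concludes. The estimate of the gain is proved in the Appendix.

## II. Kinetic equation and main results

Let $f(R,t)$ be the number of droplets per unit area and unit radius. Between collisions $\dot R=1/R_c-1/R$, where the critical radius $R_c(t)$ equals the mean radius. With $R_{12}=(R_1^2+R_2^2)^{1/2}$ and $x_+=\max(x,0)$, the equation of Ref. [5] is

$$
\begin{aligned}
\partial_tf+\partial_R(\dot Rf)=\iint&\pi(R_1+R_2)(\dot R_1+\dot R_2)_+\,f(R_1)f(R_2)\\
&\times[\delta(R-R_{12})-\delta(R-R_1)-\delta(R-R_2)]\,dR_1dR_2 .
\end{aligned}\tag{1}
$$

Put $u=R/\sqrt{2t}$, $s=\frac12\ln t$, $f\,dR=g\,du/(2\pi t)$ and $\kappa=\sqrt{t/2}/R_c$. Writing $M_j=\int u^jg\,du$, we obtain

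$$
\partial_sg-\partial_u(bg)-2g=Q(g,g),\qquad b=u+\frac1u-2\kappa,\qquad 2\kappa=\frac{M_0}{M_1}. \tag{2}
$$

The coalescence term is $Q(g,h)=\Gamma(g,h)-\frac12\nu[g]h-\frac12\nu[h]g$, where

$$
\Gamma(g,h)=u\int_0^{\pi/2}K(u\cos\alpha,u\sin\alpha)\,g(u\cos\alpha)\,h(u\sin\alpha)\,d\alpha ,
$$

$$
\nu[g]=2\int K(u,u')g(u')\,du',\qquad K=(u_1+u_2)J_+,\qquad J=4\kappa-\frac1{u_1}-\frac1{u_2}.
$$

For any $\kappa(s)$, the first equation in (2) gives

$$
dM_2/ds=2(2\kappa M_1-M_0). \tag{3}
$$

Hence the area fraction $\varepsilon=M_2$ is conserved. Self-similar solutions of Eq. (1) are stationary solutions of Eq. (2). They have $R_c=t^{1/2}/\beta$ with $\beta=\sqrt2\,\kappa$.

We use the norms

$$
\|g\|_j=\sup_u\frac{w\,|g|}{(1+u)^j},\qquad w=(1+u)^2e^{u^2},\qquad \|g\|=\|g\|_0 .
$$

Solutions are understood in the sense of distributions and have $\|g\|<\infty$. We shall prove three statements.

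**Result 1 (self-similar solution).** For every sufficiently small $\varepsilon$, Eq. (2) has a positive stationary solution $g_*$. As $\varepsilon\to0$ its shape tends to the Wagner distribution, and

$$
2-\beta^2=\frac{8\pi^2}{[\ln(\varepsilon_*/\varepsilon)+o(1)]^2}, \tag{4}
$$

with a constant $\varepsilon_*$ given in Section III.

**Result 2 (instability).** For every sufficiently small $\varepsilon$, the linearization about $g_*$ has at least $c\ln(1/\varepsilon)$ growing oscillatory modes, where $c>0$ is a constant. Each conserves area and grows faster than $t^{0.08/\ln(1/\varepsilon)}$.

**Result 3 (log-periodic coarsening).** There are a number $\omega_*>1/2$ and sequences $\omega_j\to\omega_*$ and $\varepsilon_j\to0$, with $\ln(1/\varepsilon_j)\sim4\pi j/\omega_*$, with the following property. At area fraction $\varepsilon_j$, Eq. (2) has a nonnegative solution of period $2\pi/\omega_j$ in $s$ for which $\kappa(s)$ is not constant.

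Result 1 is the counterpart, for the present kernel, of the theorem of Ref. [6] and of the inverse-square-logarithm law found formally in Ref. [1]. Results 2 and 3 are the new phenomena.

## III. Self-similar solution at small area fraction

### A. The bottleneck

In Sections III and IV, $\kappa<1$ is a constant close to 1. Limits refer to $\kappa\to1$, and constants $C$ do not depend on $\kappa$.

Droplets drift toward $u=0$ with speed $b>0$, which is very small near $u=1$. Define

$$
k=1/b,\qquad \ell(u)=\int_0^uk\,du',\qquad T=\lim_{u\to\infty}(\ell-\ln u).
$$

Here $\ell$ is the remaining lifetime of a droplet and $T$ is the delay at the bottleneck. Integration gives

$$
T=\frac{\kappa(\pi-\arccos\kappa)}{\sqrt{1-\kappa^2}}=\frac{\pi}{\sqrt{1-\kappa^2}}-1+o(1).
$$

Away from $u=1$, locally uniformly with derivatives,

$$
\begin{aligned}
\ell&\to y-1-\ln y, & y&=1/(1-u), & u&<1,\\
T-\ell&\to X\equiv z+\ln z, & z&=1/(u-1), & u&>1 .
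\end{aligned}\tag{5}
$$

For $u\ge2$ we have $|\ell-T-\ln u|\le C$. On $[1/2,2]$ we have $b'^2\le Cb$, so $|\partial_\ell\sqrt k|\le C$ there. Therefore

$$
k\le C(1+\ell)^2,\qquad k\le C(1+|T-\ell|)^2,\qquad k\le CT^2 . \tag{6}
$$

Since $K\le C(u_1+u_2)$ and

$$
\int_0^{\pi/2}\frac{d\alpha}{w(u\cos\alpha)\,w(u\sin\alpha)}\le\frac{C}{(1+u)w(u)}, \tag{7}
$$

we also have $\|Q(g,h)\|_1\le C\|g\|\|h\|$.

Let $0\le\mathrm{Re}\,\lambda\le C/T$. The decaying solution of $(\lambda-2)h-(bh)'=q$ is

$$
\mathcal R_\lambda q=ke^{(\lambda-2)\ell}\int_u^\infty e^{(2-\lambda)\ell}q\,du' .
$$

This operator is of rank one up to a relatively small remainder. Put $q_1=e^{(\lambda-2)\ell}\mathbf 1_{[2,3]}$ and $e_\lambda=\mathcal R_\lambda q_1$, so that $e_\lambda=ke^{(\lambda-2)\ell}$ for $u\le2$ and $e_\lambda=0$ for $u\ge3$. Then

$$
\mathcal R_\lambda q=e_\lambda\int_0^\infty e^{(2-\lambda)\ell}q\,du+\mathcal E_\lambda q,\qquad \|\mathcal E_\lambda q\|\le CT^2\|q\|_1 . \tag{8}
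$$

Indeed, for $u\le2$ the remainder is at most $k\int_0^u|q|$. For $u\ge2$ each of the other two terms is at most $C\|q\|_1/w$.

The Wagner distribution $g_W$ equals $2ke^{-2\ell}$, taken at $\kappa=1$, for $u<1$, and vanishes for $u>1$. By Eqs. (5) and (6), $\|2e_0-g_W\|\to0$. Its moments are $M_0=1$, $M_1=1/2$ and $M_2=2m_0$, where

$$
m=e^{2-2y},\qquad m_0=\int_0^\infty m\,d\ell .
$$

The collisions that matter are those that carry a droplet beyond the bottleneck. With $u_{12}=(u_1^2+u_2^2)^{1/2}$, we average over them at $\kappa=1$:

$$
\langle\cdots\rangle=\frac1Z\iint_{u_{12}>1}(\cdots)\,Ke^{-2X}g_W(u_1)g_W(u_2)\,du_1du_2,\qquad\langle1\rangle=1 . \tag{9}
$$

Inside averages, $z$ and $X$ refer to $u_{12}$, and subscripts $1,2,12$ indicate the argument.

The factor $e^{2(\ell-T)}$ is at most $C(1+u)^2$ and tends to zero for $u<1$. For bounded $h$ supported in $u\le1$, dominated convergence therefore gives

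$$
e^{(\lambda-2)T}\int e^{(2-\lambda)\ell}Q(g_W,h)\,du=Z\left\langle e^{\lambda X}\frac{h(u_1)}{g_W(u_1)}\right\rangle+o(1). \tag{10}
$$

### B. Construction of the solution

We use a fixed point argument in the spirit of Ref. [6]. By Eq. (8), $g_*=N\gamma$ solves $g_*=\mathcal R_0Q(g_*,g_*)$ if

$$
\gamma=2e_0+N\mathcal E_0Q(\gamma,\gamma),\qquad N=\frac{2}{\int e^{2\ell}Q(\gamma,\gamma)\,du}.
$$

On a small fixed ball around $g_W$ the denominator exceeds $Ze^{2T}/2$. The first equation is then a contraction with constant $O(T^2e^{-2T})$. Its solution depends continuously on $\kappa$, and

$$
\|\gamma-g_W\|\to0,\qquad Ne^{2T}\to2/Z,\qquad \varepsilon e^{2T}\to4m_0/Z . \tag{11}
$$

The constraint $2\kappa=M_0/M_1$ follows from Eq. (3). All small $\varepsilon$ are attained, and Eq. (4) holds with $\varepsilon_*=4e^2m_0/Z$. The stationary equation also gives $\|g_*'\|<\infty$.

To prove positivity, put $\nu_*=\nu[g_*]$ and write

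$$
g_*=k\int_u^\infty\exp\Big[\int_u^{u'}(2-\nu_*)k\,du''\Big]\,\Gamma(g_*,g_*)\,du' . \tag{12}
$$

The kernel $K$ vanishes when either argument is below $1/5$. Let $g^-$ be the negative part of $g_*$ on $u\ge1/5$, so that $\Gamma(g_*,g_*)\ge-2\Gamma(|g_*|,g^-)$. For fixed $u_0<1$ and $\kappa$ near 1, we have $g_*>0$ on $[1/5,u_0]$. Since $|\nu_*|\le CN(1+u)$, Eq. (12) yields

$$
\|g^-\|\le C\Big(N+\sup_{u_0<u<3}ke^{-2\ell}\Big)\|g^-\| .
$$

By Eq. (6) the factor is less than 1 if $u_0$ and $\kappa$ are close to 1. Hence $g^-=0$. Equation (12) now shows that positivity up to $u_0$ implies positivity up to $\sqrt2u_0$, and so everywhere. This proves Result 1.

## IV. Oscillatory instability

### A. Reduction to two unknowns

Perturb $g_*$ by $he^{\lambda s}$ and $2\kappa$ by $\eta e^{\lambda s}$. To first order,

$$
h=\mathcal R_\lambda\big[2Q(g_*,h)+N\eta\,q_2\big],\qquad q_2=(\dot Q-g_*')/N .
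$$

Here $\dot Q$ is $Q(g_*,g_*)$ with $K$ replaced by $\frac12\partial_\kappa K=2K/J$. Put $f_i=\mathcal R_\lambda q_i$ and introduce the uniformly bounded functionals

$$
\pi_1h=2\int e^{(2-\lambda)\ell}Q(g_*,h)\,du,\qquad
\pi_2h=\frac{M_0[h]-2\kappa M_1[h]}{M_1[\gamma]} .
$$

The linearized constraint is $N\eta=\pi_2h$. The eigenvalue problem becomes

$$
(1-E)h=f_1\pi_1h+f_2\pi_2h,\qquad Eh=2\mathcal E_\lambda Q(g_*,h). \tag{13}
$$

Since $\|E\|=O(T^2e^{-2T})$, the eigenvalues are the zeros of $\det D(\lambda)$, where

$$
D_{il}=\delta_{il}-\pi_i(1-E)^{-1}f_l .
$$

### B. Dispersion relation

Let $\omega=\mathrm{Im}\,\lambda\ge1/4$. In limiting expressions $\lambda$ stands for $i\omega$, except in the factor $e^{-\lambda T}$.

The delicate term is $\mathcal R_\lambda(-g_*')$, because $\eta$ acts on droplets throughout their passage of the bottleneck. Substituting $g_*=\mathcal R_0Q(g_*,g_*)$ and exchanging integrations, we find

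$$
\mathcal R_\lambda(-g_*')=-W'=k[(2-\lambda)W+g_*],\qquad
W=e^{-2\ell}\int_u^\infty e^{2\ell}Q(g_*,g_*)\,I(u,u')\,du', \tag{14}
$$

where

$$
I(u,u')=\int_{\ell(u)}^{\ell(u')}e^{-\lambda[\ell-\ell(u)]}k\,d\ell .
$$

On $[1/2,2]$ we integrate by parts four times:

$$
\int e^{-\lambda\ell}k\,d\ell=-e^{-\lambda\ell}\Psi+\lambda^{-4}\int e^{-\lambda\ell}\,\partial_u(\partial_\ell^3k)\,du,\qquad
\Psi=\sum_{j=0}^3\frac{\partial_\ell^jk}{\lambda^{j+1}} . \tag{15}
$$

We have $\partial_\ell^3k=2b'b''-bb'''-b'^3/b$. Its $u$-derivative is bounded uniformly in $\kappa$, because $b'^2\le Cb$. Outside $[1/2,2]$ the function $k$ is bounded and monotone, and one integration by parts suffices. Thus

$$
|I(u,u')|\le C|\lambda|^{-1}[1+k(u)+k(u')]. \tag{16}
$$

We can now pass to the limit in the last integral of Eq. (15), separately on each side of $u=1$. For $u<1<u'$,

$$
I(u,u')=\psi(u)-e^{\lambda[\ell(u)+X(u')-T]}\,\psi(u')+o(1).
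$$

Here $\psi$ is defined at $\kappa=1$, on each side of $u=1$, by

$$
\lambda\psi-\partial_\ell\psi=k,\qquad \psi-\Psi\to0\ \text{ as }u\to1 . \tag{17}
$$

Equations (6) and (16) allow dominated convergence in Eq. (14). They also give $|f_2|\le C(1+\ell)^4e^{-2\ell}$ for $u\le3$ and $|f_2|\le CN/w$ for $u\ge3$, uniformly in $\omega$.

For a function $\chi(\ell)$, write $h[\chi]=g_W(2\chi-\partial_\ell\chi)=-\partial_u(2e^{-2\ell}\chi)$. Up to $o(1)$ in norm, we have found

$$
2(2-\lambda)f_1=h[e^{\lambda\ell}],\qquad f_2=h[\psi+e^{-\lambda T}B_0e^{\lambda\ell}],\qquad
B_0=\Big\langle e^{\lambda X}\Big(\frac{2}{(2-\lambda)J}-\psi_{12}\Big)\Big\rangle .
$$

Equations (10) and (11) give the limit of $\pi_1$. An integration by parts, using $\partial_\ell m\,d\ell=-2e^{-2\ell}du$, gives that of $\pi_2$:

$$
\pi_1h[\chi]=4e^{-\lambda T}\big\langle e^{\lambda X}(2\chi-\partial_\ell\chi)_1\big\rangle+o(1),\qquad
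\pi_2h[\chi]=-4\int m\,\partial_\ell\chi\,d\ell+o(1).
$$

Define

$$
\hat m=\int me^{\lambda\ell}d\ell,\qquad A=\int m\psi\,d\ell,\qquad
B=\Big\langle e^{\lambda X}\Big(\psi_1+\psi_2-\psi_{12}+\frac{k_1+k_2+2/J}{2-\lambda}\Big)\Big\rangle .
$$

We rescale the first unknown by $2(2-\lambda)$, and subtract $e^{-\lambda T}B_0$ times the first column of $D$ from the second. Neither step changes the determinant. Since $\int mk\,d\ell=1/4$, the matrix becomes

$$
\begin{pmatrix}1-2e^{-\lambda T}\langle e^{\lambda(X+\ell_1)}\rangle&-e^{-\lambda T}B\\ 4\lambda\hat m&4\lambda A\end{pmatrix}+o(1).
$$

Hence, uniformly for bounded $\omega\ge1/4$,

$$
\det D=4\lambda A\,\big[1-e^{-\lambda T}G\big]+o(1),\qquad
G(\lambda)=2\big\langle e^{\lambda(X+\ell_1)}\big\rangle-\frac{\hat mB}{A}. \tag{18}
$$

The gain $G$ contains no parameters. Its first term is the direct modulation of the merger rate. Its second term acts through the critical radius.

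In the Appendix we prove that, for $\omega>0$, the functions $A$ and $\hat m$ do not vanish and $G(i\omega)$ is real-analytic. We also prove that

$$
|G(i/2)|>1.09 . \tag{19}
$$

### C. Growing modes and high frequencies

Equation (18) has the form familiar from differential equations with a long delay [11]. Take a closed interval around $1/2$ on which $|G(i\omega)|>1.09$. For each multiple $\omega$ of $2\pi/T$ in it, put $\lambda=i\omega+\zeta/T$. Rouché's theorem, applied to $1-e^{-\zeta}G(i\omega)$, gives an eigenvalue

$$
\lambda=i\omega+\frac{\ln G(i\omega)+o(1)}{T}.
$$

The number of these eigenvalues is of order $T$. The modes conserve area by Eq. (3). Since $e^{\lambda s}=t^{\lambda/2}$, $2T=\ln(1/\varepsilon)+O(1)$ and $\ln1.09>0.08$, Result 2 follows.

We shall also need high frequencies. Let $\lambda=i\omega$, with $\omega\to\infty$ and $\kappa\to1$ together. The $f_l$ stay bounded and tend to zero for $u>1$, so only the gain term contributes to $\pi_1f_l$. Its phase $\ell(u_{12})-T$ converges, by Eq. (5), with nonvanishing derivative. The Riemann–Lebesgue lemma, applied to the integration over the argument of $g_*$, gives $\pi_1f_l\to0$. The same lemma and Eq. (16) give $\pi_2f_2\to0$.

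Consequently there is an $\bar\omega$ such that

$$
|\det D(i\omega)-1|<1/2\quad\text{for all }\omega\ge\bar\omega\text{ and all }\kappa\text{ near }1. \tag{20}
$$

At fixed $\omega$, the leading term of Eq. (18) runs around a circle as $T$ grows. By Eq. (20) this circle cannot meet or surround zero. Thus $|G(i\omega)|<1$ for $\omega\ge\bar\omega$.

## V. Log-periodic solutions

The standard Hopf theorem is not directly available. The transport term loses a derivative, and resonances between harmonics cannot be excluded. We deal with the first difficulty by Kato's device of contraction in a weaker norm [12]. We deal with the second by a topological argument, in the tradition of Ref. [13].

### A. Choice of parameters

Let

$$
\omega_*=\sup\{\omega:|G(i\omega)|>1\},\qquad e^{i\vartheta_*}=G(i\omega_*).
$$

Then $1/2<\omega_*\le\bar\omega$. By analyticity the roots of $|G|=1$ are isolated, and $\ln|G|$ changes sign at $\omega_*$.

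Fix an integer $n_0\ge2\bar\omega$. Let $p=(\omega,\vartheta)$ range over a small closed disk $\Omega\subset\{\omega>1/2\}$ centered at $(\omega_*,\vartheta_*)$. We choose $\Omega$ so that none of the functions

$$
1-e^{-in\vartheta}G(in\omega),\qquad 1\le n\le n_0,
$$

vanishes except possibly at the center. For $n=1$ the winding number on $\partial\Omega$ is that of $\ln|G|+i(\arg G-\vartheta)$, namely $\pm1$. For $n\ge2$ we have $n\omega>\omega_*$, so the real part is nonnegative and the winding number is zero.

For a large integer $j$, determine $\kappa$ from $T=(2\pi j+\vartheta)/\omega$, and put $D_n(p)=D(in\omega)$. Section IV gives the following facts.

1. For $1\le n\le n_0$, $\det D_n\ne0$ on $\partial\Omega$, with the winding numbers just found.
2. For $1\le n\le n_0$, $(D_n)_{21}\ne0$ on $\Omega$, because $\hat m\ne0$.
3. For $n>n_0$, $\det D_n\ne0$ on $\Omega$.
4. The equation $h=2\mathcal R_0Q(g_*,h)$ has only the zero solution, because $D_{11}(0)\to-1$ by Eq. (10).

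We now fix $j$. Constants may depend on $j$ but are uniform on $\Omega$.

### B. Reduction to finitely many harmonics

We seek $g=g_*+h$ and $2\kappa(s)=2\kappa+\eta$, both $2\pi$-periodic in $\phi=\omega s$. We define $\eta$ as $M_0/M_1$ minus its mean over a period. Then $2\kappa(s)-M_0/M_1$ is constant. For a periodic solution this constant vanishes by Eq. (3), so only the first equation in (2) has to be solved.

Let $H=\int_u^\infty h\,du'$ and $S_\kappa(g,h)=\int_u^\infty Q(g,h)\,du'$. We work with continuous $H$, and norms now include a supremum over $\phi$. The function $\eta$ depends smoothly on $H$ in the norm $\|H\|$. The equation is

$$
\omega\partial_\phi H-(b-\eta)\partial_uH+(\nu_*-2)H=\Sigma(H), \tag{21}
$$

$$
\Sigma(H)=\eta g_*+\nu_*H+S_{\kappa+\eta/2}(g,g)-S_\kappa(g_*,g_*).
$$

*Transport.* Let $\mathcal T_\eta$ invert the left side of Eq. (21) by integration along characteristics. If $|\eta|\le1-\kappa$, the backward characteristic $U(\tau)$ starting at $u$ has speed at least $b/2$. Hence $e^\tau\le C(1+U)^2/(1+u)^2$. Also $0<\partial U/\partial u\le e^\tau$, because $b'\le1$. Integration against the Gaussian weight gains a factor $(1+u)^{-2}$, so

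$$
\|\mathcal T_\eta\Sigma\|\le C\|\Sigma\|_2,\qquad \|\partial_u\mathcal T_\eta\Sigma\|\le C\|\partial_u\Sigma\|_2 . \tag{22}
$$

The identity $\mathcal T_\eta-\mathcal T_{\tilde\eta}=\mathcal T_\eta(\tilde\eta-\eta)\partial_u\mathcal T_{\tilde\eta}$ then gives

$$
\|(\mathcal T_\eta-\mathcal T_{\tilde\eta})\Sigma\|\le C\sup|\eta-\tilde\eta|\;\|\partial_u\Sigma\|_2 . \tag{23}
$$

*Coalescence.* We integrate by parts in the argument of $h=-\partial_uH$. Using $|\nabla K|\le C(1+u_1+u_2)$, $\|g_*'\|<\infty$ and Eq. (7), we obtain

$$
\|S_\kappa(g,h)\|_1\le C\|g\|\|H\|,\qquad \|\Gamma(g_*,h)\|_2+\|\nu[h]g_*\|_1\le C\|H\| . \tag{24}
$$

The form $S_\kappa$ is continuous in $\kappa$ as a map from $(\|g\|,\|H\|)$ to $\|\cdot\|_2$. It is continuously differentiable in $\kappa$ as a map from $(\|g\|,\|h\|)$ to $\|\cdot\|_2$. For bounded $u$ both statements follow by dominated convergence, since $J=0$ has measure zero. For large $u$ they follow from the spare power of $1+u$.

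Let $\Sigma'$ be the linear part of $\Sigma$. The term $\nu_*H$ was added so that $h$ cancels from the loss term:

$$
\partial_u[\nu_*H+2S_\kappa(g_*,h)]=\nu_*'H+\nu[h]g_*-2\Gamma(g_*,h).
$$

Expanding the bilinear terms and using Eq. (24), we find, as $\|h\|,\|\tilde h\|\to0$,

$$
\begin{gathered}
\|\partial_u\Sigma'H\|_2\le C\|H\|,\qquad \|\partial_u\Sigma(H)\|_2\le C\|H\|+C\|h\|^2,\\
\|\Sigma(H)-\Sigma(\tilde H)-\Sigma'(H-\tilde H)\|_2\le o(1)\,\|H-\tilde H\| .
\end{gathered}\tag{25}
$$

*An auxiliary problem.* Let $h_n$ be the Fourier coefficients of $h$, and take $\pi_i$ and $q_i$ at $\lambda=in\omega$. Given $\xi=(\xi_{ni})\in\mathbb C^{2n_0}$, add to the right side of Eq. (2) the source

$$
\sum_{n=1}^{n_0}\sum_{i=1}^2F_{ni}\,q_i\,e^{in\phi}+\text{c.c.},\qquad F_{ni}=\xi_{ni}-\pi_ih_n .
$$

We recover the true equation when $F=0$. By Eq. (24), $|\pi_ih_n|\le C\|H\|$.

Applying $\mathcal T_\eta$, we write the auxiliary problem as $H=\mathcal M(H,\xi)$. Let $L$ be the linear part of $\mathcal M(\cdot,0)$. Equations (22) and (25) give $\|\partial_uLH\|\le C\|H\|$. The image of the unit ball therefore decays faster than $1/w$ and, by the transport equation, is equicontinuous in both variables. So $L$ is compact, uniformly in $p$.

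The operator $1-L$ is injective. For $1\le n\le n_0$, the harmonics of a null vector satisfy $(1-E)h_n=0$ by Eq. (13). The other harmonics vanish by facts 3 and 4. Thus $1-L$ is invertible. Its inverse is bounded on $\Omega$, since otherwise compactness would produce a null vector.

Now consider the map

$$
H\mapsto\hat H=(1-L)^{-1}[\mathcal M(H,\xi)-LH]
$$

on the set $\|H\|\le C_1|\xi|$, $\|\partial_uH\|\le C_2|\xi|$, which is complete in the norm $\|H\|$. By Eqs. (22), (23) and (25), the map has Lipschitz constant $o(1)$ as $\xi\to0$, and

$$
\|\hat H\|\le[C+o(1)C_1]\,|\xi| .
$$

From $\hat H=L(\hat H-H)+\mathcal M(H,\xi)$ we also get

$$
\|\partial_u\hat H\|\le C(1+C_1)|\xi|+CC_2^2|\xi|^2 .
$$

We choose $C_1$ large, then $C_2$ large, and then $|\xi|$ small. The map is then a contraction of this set.

Its fixed point is continuous in $(p,\xi)$, by compactness and uniqueness. It also commutes with shifts of $\phi$. To first order it satisfies $(1-E)h_n=\sum_if_i\xi_{ni}$, and so

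$$
F_n(p,\xi)=D_n(p)\,\xi_n+o(|\xi|). \tag{26}
$$

A shift of $\phi$ by $\alpha$ multiplies both $\xi_n$ and $F_n$ by $e^{in\alpha}$.

### C. Solving the reduced equations

Label the components by $l=1,\dots,2n_0$, with harmonic numbers $n_l$ and $n_1=1$. Put $d=n_0!$ and $\xi_l=\varrho\,x_l^{n_l}$, where $x$ lies on the unit sphere of $\mathbb C^{2n_0}$ and $\varrho>0$ is small.

Under $x\to e^{i\alpha}x$, every $F_l^{d/n_l}$ is multiplied by $e^{id\alpha}$. These functions therefore form a section of the bundle $\mathcal O(d)^{\oplus2n_0}$ over $\Omega\times\mathbb{CP}^{2n_0-1}$. The real rank of the bundle and the dimension of the base are both $4n_0$.

On the boundary, Eq. (26) and fact 1 let us deform $F_n$ to $D_n\xi_n$ without creating zeros. Loops of invertible matrices are classified by the winding number of the determinant. Identifying $\Omega$ with the unit disk in $\mathbb C$, suitably oriented, we can thus deform $D_1$ to $\mathrm{diag}(p,1)$ and the other $D_n$ to the identity. Up to positive factors, the section becomes

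$$
(p^dx_1^d,\;x_2^d,\;\dots,\;x_{2n_0}^d).
$$

This section has a single zero in the interior, of multiplicity $d^{2n_0}$. The signed number of zeros (the relative Euler number) depends only on the boundary homotopy class. Hence $F$ has a zero for every small $\varrho$, and this zero gives a periodic solution of Eq. (2).

Suppose that $\eta\equiv0$ for this solution. Then $\xi_{n2}=\pi_2h_n=O(|\xi|^2)$. Equation (26) and fact 2 give $\xi_{n1}=o(|\xi|)$, which is impossible for small $\xi\ne0$. So $\kappa(s)$ is not constant.

It remains to check the sign of $g$. For any $u_0$, we have $g>0$ on $[1/5,u_0]$ once $\varrho$ is small. Integrate Eq. (2) along characteristics, with the loss term in the exponent as in Eq. (12). The gain term costs one power of $1+u$, and the integration returns two. The argument of Section III B now gives $\|g^-\|\le(C/u_0)\|g^-\|$. Taking $u_0>C$, we conclude that $g\ge0$.

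Finally, Eq. (11) gives $\ln(1/\varepsilon)=4\pi j/\omega+O(1)$. Letting $\Omega$ shrink slowly as $j\to\infty$ completes the proof of Result 3.

## VI. Conclusions

We have shown that coalescence does not provide strong selection in the kinetic theory of Ref. [5]. The self-similar solution near the Wagner distribution is linearly unstable at every sufficiently small area fraction. At the area fractions $\varepsilon_j$ it coexists with solutions for which $R_c/t^{1/2}$ has no limit. These solutions retain only a discrete scale invariance:

$$
f(R,t)=\Lambda^3f(\Lambda R,\Lambda^2t),\qquad \Lambda=e^{2\pi/\omega_j}.
$$

They decay at least as fast as a Gaussian, so the oscillation is not supplied by a fat tail.

We have not determined whether the log-periodic solutions are stable, or whether they exist at every small $\varepsilon$. Nor have we estimated the area fraction at which the instability sets in, and it may be extremely small. Our results therefore do not conflict with the scaling observed in Ref. [5] at $\varepsilon=0.25$.

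## Appendix. Estimate of the gain

Throughout, $\kappa=1$ and $\lambda=i\omega$ with $\omega>0$, unless stated otherwise.

### 1. Explicit form

Extend $y=1/(1-u)$ to $u>1$, where $y=-z$. Then $k=y(y-1)$ and $\partial_\ell=\frac y{y-1}\partial_y$. Substitution shows that Eq. (17) is solved by

$$
\psi=\frac{y^2}\lambda+\frac{2-\lambda}{\lambda^2}\,y+\frac{2+\lambda}{\lambda^3}(1+r),\qquad
r=\frac1y\int_0^\infty e^{-\tau}\Big(1+\frac\tau{\lambda y}\Big)^{\lambda-1}d\tau . \tag{A1}
$$

Here $r$ is the solution of $\lambda r-\partial_\ell r=\lambda/(y-1)$ that vanishes as $|y|\to\infty$. Since $\int my^2d\ell=1/2$ and $\int my\,d\ell=1/4$,

$$
A=\frac{2+\lambda}{\lambda^3}\,a,\qquad a=\frac\lambda4+m_0+\int mr\,d\ell .
$$

Integration by parts in Eq. (9) along the field $u_1\partial_1+u_2\partial_2$, with $g_W=2uy^4e^{2-2y}$, gives

$$
\Big\langle e^{\lambda X}\sum_{i=1}^2(2y_i^2-6y_i+2)\Big\rangle=\Big\langle e^{\lambda X}\Big[(2-\lambda)(z+1)^2+\frac4J\Big]\Big\rangle . \tag{A2}
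$$

From Eq. (A1),

$$
(2-\lambda)\psi+k=\frac{2y^2-6y+2}\lambda+\frac{2(2+\lambda)}{\lambda^2}\,y-\frac2\lambda+\frac{4-\lambda^2}{\lambda^3}(1+r).
$$

We insert this into $B$ and use Eq. (A2). With $Y=y_1+y_2$, the result is

$$
G=2\langle e^{\lambda(X+\ell_1)}\rangle-\frac{2\lambda}{2-\lambda}\,\frac{\hat m}{a}\,\langle e^{\lambda X}\Xi\rangle, \tag{A3}
$$

$$
\Xi=Y+z-\frac\lambda2\Big(z+1-\frac2J\Big)+\Big(\frac1\lambda-\frac12\Big)(1+r_1+r_2-r_{12}).
$$

For $u<1$ the function $1/(y-1)$ is completely monotone in $\ell$, because

$$
\partial_\ell(y-1)^{-n}=-n\big[(y-1)^{-n-1}+(y-1)^{-n-2}\big].
$$

By Bernstein's theorem [14] it equals $\int_0^\infty e^{-\tau\ell}dP_0(\tau)$ for a positive measure $P_0$. Hence, for imaginary or positive $\lambda$,

$$
r=\int\frac{\lambda e^{-\tau\ell}}{\lambda+\tau}\,dP_0,\qquad \int mr\,d\ell=\int\frac{\lambda}{\lambda+\tau}\,dP, \tag{A4}
$$

with another positive measure $P$.

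It follows that $\mathrm{Re}\,a\ge m_0$, so $A\ne0$. Also $\mathrm{Im}\,\hat m>0$, because $m$ is strictly decreasing. Analyticity of $G$ follows from Eqs. (A1) and (A3).

### 2. The prefactor

From now on $\lambda=i/2$. For real $\tau$, the point $\lambda(1+\tau)/(\lambda+\tau)$ lies on the circle with diameter $[1,\lambda]$, which passes through zero. Equation (A1), evaluated at the parameter values 1 and 2, gives $r=1/y$ and $r=1/y+1/(2y^2)$, respectively. From the first of these and Eq. (A4),

$$
|r_i|\le\frac{\sqrt5}{2y_i},\qquad\text{while}\qquad |r_{12}|\le\frac1z \tag{A5}
$$

directly from Eq. (A1).

The only tabulated number needed is $e^2E_1(2)=0.361329$, where $E_1$ is the exponential integral. Integration by parts gives

$$
m_0=0.13867,\qquad\int\frac my\,d\ell=0.08399,\qquad\int\frac m{y^2}\,d\ell=0.05469 .
$$

Therefore

$$
\int\frac{dP}{2+\tau}=0.05566,\qquad\int\frac{dP}{(1+\tau)(2+\tau)}=0.02832 .
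$$

Now use

$$
\frac\lambda{\lambda+\tau}=\frac\lambda{2+\tau}+\frac{2-\lambda}{(1+\tau)(2+\tau)}\cdot\frac{\lambda(1+\tau)}{\lambda+\tau}.
$$

It places $a$ in the disk with center $0.17053+0.15991i$ and radius $0.03264$.

Next, $\ell\le(y-1)^2/(y+1)$ implies $\ell^2\le(y-1)^3/8$. So $\int m\ell^2d\ell\le\frac18[e^2E_1(2)-\frac18]<0.0296$. We obtain

$$
|a|<0.2665,\qquad|\hat m|\ge m_0-\frac18\int m\ell^2d\ell>0.1349 . \tag{A6}
$$

### 3. Moments of the collision average

Put

$$
z_0=1+\sqrt2,\qquad x=z-z_0>0,\qquad\mu=\langle x\rangle,\qquad\delta=x-\mu,\qquad v=u^2 .
$$

Let $y_0$ and $\ell_0$ be the values of $y_i$ and $\ell_i$ in the symmetric collision with the same $z$. Then $y_0=\sqrt2z_0(1+z_0/x)$. An overbar denotes the average at fixed $z$.

*Averages at fixed $z$.* The conditions $J>0$ and $u_i<1$ force $u_i>1/3$. There $y$ is convex in $v$, so $Y\ge2y_0$.

The asymmetry $\Delta=(v_1-v_2)/2$ has density proportional to $(u_1+u_2)J_+e^{-V}$, with $V=\sum_i(2y_i-4\ln y_i)$. The function $V$ is even and convex in $\Delta$, because $\partial_v(2y-4\ln y)=y^2-y-1-1/(y-1)$ increases. Both $u_1+u_2$ and $J$ decrease with $|\Delta|$. Integration by parts therefore gives

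$$
\overline{V-V(0)}\le\overline{\Delta V'}\le1 .
$$

On the other hand,

$$
V-V(0)\ge2(Y-2y_0)-8\ln\frac{Y}{2y_0}\ge\Big(2-\frac4{y_0}\Big)(Y-2y_0),\qquad y_0>2+\sqrt2 .
$$

The Taylor coefficients of $J(0)-J(\Delta)$ are nonnegative. So $J\ge J(0)(1-\Delta^2/\Delta_0^2)$ up to the zero $\Delta_0$ of $J$. With the decreasing weight $(u_1+u_2)e^{-V}$, the mean of $J$ over $[0,\Delta_0]$ is then at least $\frac23J(0)$. This mean is the reciprocal of $\overline{1/J}$. Since $4-2\sqrt2\le J(0)\le2$, we have shown

$$
0\le\overline Y-2y_0<1.21,\qquad\tfrac12\le\overline{1/J}<1.2804 . \tag{A7}
$$

*The mean of $x$.* Let $\sigma=z^2(y_1^{-2}+y_2^{-2})=-(\partial_{\ell_1}+\partial_{\ell_2})X$. In the variables $\ell_i$, the weight in Eq. (9) is proportional to $Ke^{-2(\ell_1+\ell_2+X)}$, and $K$ is increasing. Integration by parts gives $\langle\sigma\rangle\le2$. Convexity of $y^{-2}$ in $v$ gives $\sigma\ge x^2/z_0^2$. Hence

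$$
\langle x^2\rangle\le2z_0^2,\qquad\langle(z+1)^2\rangle\le8z_0^2 .
$$

Equation (A2) at zero frequency, together with Eq. (A7), now yields

$$
\langle(Y-3)^2\rangle\le16z_0^2+5+4(1.2804)<103.38 .
$$

Since $Y\ge2y_0$, this implies $\langle1/x\rangle<5/13$. We also have $z^2\ge4z_0x$ and $1/y_1+1/y_2\le\sqrt{2\sigma}/z$. The Cauchy–Schwarz inequality then gives

$$
2.6<\mu\le\sqrt2z_0,\qquad\langle z^{-2}\rangle<\tfrac1{25},\qquad\langle1/y_1+1/y_2\rangle<\tfrac25 . \tag{A8}
$$

*The spread of $x$.* The function $v(\ell)$ is increasing and concave, and $v'^2/|v''|=\sqrt v-v$ is concave in $v$. By the classical criterion for means [15], the function $\ell_0(\ell_1,\ell_2)$ defined by $2v(\ell_0)=v_1+v_2$ is concave. Explicitly, along a straight line the Cauchy–Schwarz inequality gives $2|v_0''|\dot\ell_0^2\le\sum_i|v_i''|\dot\ell_i^2$, which is $\ddot\ell_0\le0$. The kernel $K$ is log-concave in $(\ell_1,\ell_2)$, because $u(\ell)$ is concave.

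Prékopa's theorem states that marginals of log-concave functions are log-concave [16]. It shows that

$$
\Pi=\iint_{v_1+v_2\ge2v(\ell_0)}Ke^{-2\ell_1-2\ell_2}\,d\ell_1d\ell_2
$$

is log-concave in $\ell_0$. The density $\rho$ of $X$ is proportional to $e^{-2X}d\Pi/dX$, and $dX/d\ell_0=-x^2/z_0^2$. Therefore $x^2\rho=c(X)\,\Pi e^{-2X}$, with $c$ nonincreasing.

Let $\langle\Phi(X)\rangle=0$, and suppose that $2\Phi-\Phi'$ is increasing. Integration by parts gives $\int(2\Phi-\Phi')\Pi e^{-2X}dX=0$. Since $c$ is nonincreasing, it follows that

$$
\langle x^2(2\Phi-\Phi')\rangle\le0 .
$$

We apply this to $\Phi=\delta$ and to $\Phi=\langle1/x\rangle-1/x$, using $dx/dX=z/(z+1)$:

$$
\langle x^2\delta\rangle\le\tfrac12\langle x^2\rangle,\qquad\langle1/x\rangle\langle x^2\rangle-\mu\le\tfrac12\langle z/(z+1)\rangle .
$$

Now use $\langle1/x\rangle=1/\mu+\langle\delta^2/x\rangle/\mu^2$, Jensen's inequality and Eq. (A8). The two inequalities give

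$$
\langle\delta^2(x+\mu)\rangle\le z_0^2<5.829,\qquad
\Big\langle\delta^2\,\frac{x+\mu}x\Big\rangle\le\frac\mu2\,\frac{\langle z\rangle}{\langle z\rangle+1}<1.458 . \tag{A9}
$$

### 4. Proof of Eq. (19)

At $\lambda=i/2$ we write

$$
\overline\Xi=\Xi_1-i\,\Xi_2+\Xi_3,\qquad\Xi_1=z+\overline Y-\tfrac12,\qquad\Xi_2=\tfrac14(z+7.2).
$$

The remainder $\Xi_3$ consists of $i(\frac12\overline{1/J}-0.45)$ and the terms containing $r$. By Eqs. (A5), (A7) and (A8),

$$
\langle|\Xi_3|\rangle\le0.2+\frac{\sqrt{17}}2\Big(\frac{\sqrt5}{5}+\frac15\Big)<1.54 .
$$

Let $\theta=\frac12(X-X|_{x=\mu})$. From $\cos\theta\ge1-\theta^2/2$ and $\sin\theta\ge\theta-\theta^2/3$,

$$
\mathrm{Re}\,\langle e^{i\theta}(\Xi_1-i\Xi_2)\rangle\ge\langle\Xi_1\rangle+\langle\Xi_2\theta\rangle-\tfrac12\big\langle(\Xi_1+\tfrac23\Xi_2)\theta^2\big\rangle . \tag{A10}
$$

We bound the three terms in turn. First, $Y\ge2y_0$ and $\mu\le\sqrt2z_0$ give

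$$
\langle\Xi_1\rangle\ge z_0+\mu-\tfrac12+2\sqrt2z_0+2\sqrt2z_0^2\langle1/x\rangle\ge16.98+\sqrt2\,\langle\delta^2/x\rangle .
$$

Second, $\Xi_2\theta$ is convex in $z$ for $z>z_0$ and vanishes at $z=\langle z\rangle$. Hence $\langle\Xi_2\theta\rangle\ge0$.

Third, the logarithmic mean is at least the geometric mean, and $\langle z\rangle>5$. So

$$
\theta^2\le\tfrac14\delta^2\big[1+(z\langle z\rangle)^{-1/2}\big]^2\le\tfrac14\delta^2(1+1/z)(1+1/\langle z\rangle)\le0.3\,\delta^2(1+1/z).
$$

By Eq. (A7) and $4/z\le1/x+1/z_0$,

$$
(\Xi_1+\tfrac23\Xi_2)(1+1/z)\le(2y_0+\tfrac76z+1.91)(1+1/z)\le13+\tfrac76x+23.8/x .
$$

The right side of Eq. (A10) is therefore at least

$$
16.98-\big\langle\delta^2(1.95+0.175x+2.16/x)\big\rangle .
$$

Since $0.035x+0.7/x>0.304$ and $\mu>2.6$, the factor multiplying $\delta^2$ is at most $(x+\mu)(0.21+1.1/x)$. Equation (A9) now gives

$$
|\langle e^{\lambda X}\Xi\rangle|\ge16.98-0.21(5.829)-1.1(1.458)-1.54>12.6 .
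$$

The first term of Eq. (A3) has modulus at most 2. With Eq. (A6) we conclude that

$$
|G(i/2)|\ge\frac2{\sqrt{17}}\cdot\frac{0.1349}{0.2665}\cdot12.6-2>1.09 .
$$

## References

[1] I. M. Lifshitz and V. V. Slyozov, J. Phys. Chem. Solids **19**, 35 (1961).

[2] C. Wagner, Z. Elektrochem. **65**, 581 (1961).

[3] B. Giron, B. Meerson, and P. V. Sasorov, Phys. Rev. E **58**, 4213 (1998).

[4] B. Niethammer and R. L. Pego, J. Stat. Phys. **95**, 867 (1999).

[5] M. Conti, B. Meerson, A. Peleg, and P. V. Sasorov, *Phase ordering with a global conservation law: Ostwald ripening and coalescence*, arXiv:cond-mat/0109157.

[6] M. Herrmann, B. Niethammer, and J. J. L. Velázquez, J. Differential Equations **247**, 2282 (2009).

[7] R. L. Pego and J. J. L. Velázquez, *Temporal oscillations in Becker–Döring equations with atomization*, arXiv:1905.02605.

[8] B. Niethammer, R. L. Pego, A. Schlichting, and J. J. L. Velázquez, *Oscillations in a Becker–Döring model with injection and depletion*, arXiv:2102.06751.

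[9] M. Wilkinson, *Oscillatory instability in an Ostwald ripening process*, arXiv:2503.18194; F. da Costa and S. Loin, *Concentration and oscillations in an irreversible Lifshitz–Slyozov model*, arXiv:2612.08896.

[10] M. Herrmann, B. Niethammer, and J. J. L. Velázquez, arXiv:1606.09405; Ph. Laurençot, B. Niethammer, and J. J. L. Velázquez, arXiv:1603.02929.

[11] M. Lichtner, M. Wolfrum, and S. Yanchuk, SIAM J. Math. Anal. **43**, 788 (2011).

[12] T. Kato, Arch. Rational Mech. Anal. **58**, 181 (1975).

[13] J. C. Alexander and J. A. Yorke, Amer. J. Math. **100**, 263 (1978); J. Ize and A. Vignoli, *Equivariant Degree Theory* (de Gruyter, Berlin, 2003).

[14] D. V. Widder, *The Laplace Transform* (Princeton University Press, Princeton, 1941).

[15] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge University Press, Cambridge, 1952), Chap. III.

[16] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
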